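# Global stability of the three dimensional Navier–Stokes–Korteweg system uniformly in the viscosity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the 3-d Navier–Stokes–Korteweg system near a stable constant state, with general capillarity, general viscosity coefficients and a viscosity parameter $\varepsilon$. We construct global smooth solutions when the density perturbation and the potential part of the velocity are small independently of $\varepsilon$, and the rotational part is small compared to $\varepsilon$. As $\varepsilon\to0$, these solutions converge to a solution of the Euler–Korteweg system, uniformly for all times. The proof combines dispersive estimates that are uniform in $\varepsilon$ with a normal form in the parabolic energy estimate for the rotational part.

## 1. Introduction

A viscous compressible fluid with capillarity is described by the Navier–Stokes–Korteweg (NSK) system on $\mathbb R_+\times\mathbb R^3$:

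$$
\left\{\begin{aligned}
&\partial_t\rho+\operatorname{div}(\rho u)=0,\\
&\partial_t(\rho u)+\operatorname{div}(\rho u\otimes u)+\nabla P(\rho)-\rho\nabla\big(K(\rho)\Delta\rho+\tfrac12K'(\rho)|\nabla\rho|^2\big)\\
&\qquad\qquad=\varepsilon\operatorname{div}\big(2\mu(\rho)\mathbb Du+\lambda(\rho)\operatorname{div}u\ \mathrm{Id}\big),\\
&(\rho,u)|_{t=0}=(\rho_0,u_0).
\end{aligned}\right.\tag{1.1}
$$

Here $\rho$ is the density, $u$ the velocity and $\mathbb Du$ the symmetric gradient. The functions $P,K,\mu,\lambda$ are smooth near $\rho=1$, and $P'$, $K$, $\mu$, $2\mu+\lambda$ are positive there. No relation between them is imposed. In particular, constant coefficients and the quantum Navier–Stokes system are both included. After rescaling, the small viscosity regime is

$$P'(1)=K(1)=(2\mu+\lambda)(1)=1,\qquad \varepsilon\in(0,1].$$

For fixed $\varepsilon$, global solutions near $(1,0)$ were constructed by Hattori–Li [10], and in critical spaces by Danchin–Desjardins [7] and Charve–Danchin–Xu [5]. These proofs absorb the nonlinearity into the dissipation, so the admissible size of the data vanishes with $\varepsilon$. Song [17] used the dispersion to treat large capillarity; in our scaling his velocities are still of order $\varepsilon$. See also [14] for the low Mach number limit, [6] for large spherically symmetric solutions, and [4] for the inviscid limit on bounded time intervals.

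For $\varepsilon=0$, (1.1) is the Euler–Korteweg (EK) system. It is locally well posed by Benzoni-Gavage–Danchin–Descombes [3]. Audiard–Haspot [2] proved global existence for small, localized, irrotational data, building on the work [9] on the Gross–Pitaevskii equation. In the presence of vorticity, lower bounds for the lifespan are given in [1, 20].

It is natural to ask for a global result for (1.1) whose smallness condition survives as $\varepsilon\to0$. For the Navier–Stokes–Poisson system this was achieved in 3-d by Rousset–Sun [15], while Sun [19] obtained long time existence in 2-d. See [21] for Riesz interactions. To our knowledge the question has remained open for (NSK), and we answer it here.

Let $\mathcal P$ be the Leray projector and $\mathcal P^\perp=\mathrm{Id}-\mathcal P$. We fix $N=41$, without trying to optimize it. The norm $\|\cdot\|_N$, defined in Section 2, is an $H^N$ norm which also involves the rotation fields $\Omega$.

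**Theorem 1.1.** *There exist $\delta_0,C>0$ such that the following holds for all $\varepsilon\in(0,1]$ and $\delta\in(0,\delta_0]$. If*

$$
\begin{gathered}
\|(\rho_0-1,\nabla\rho_0,\mathcal P^\perp u_0)\|_N+\sum_{|\gamma|\le18}\|\Omega^\gamma(\rho_0-1,\mathcal P^\perp u_0)\|_{\dot H^{-1/2}}\le\delta,\\
\|\mathcal Pu_0\|_N\le\delta\varepsilon,
\end{gathered}\tag{1.2}
$$

*then (1.1) has a unique global solution with $(\rho-1,\nabla\rho,u)\in C(\mathbb R_+;H^N)\cap L^2_{loc}(\mathbb R_+;H^{N+1})$. It satisfies*

$$
\sup_{t\ge0}\|(\rho-1,\nabla\rho,u)\|_N+\|(\rho-1,\nabla\rho,\mathcal P^\perp u)\|_{L^2(\mathbb R_+;W^{N-4,\infty})}\le C\delta,
$$

$$
\sup_{t\ge0}\|\mathcal Pu\|_{N-1}\le C\delta\varepsilon .
$$

**Theorem 1.2.** *Let $(\rho^\varepsilon,u^\varepsilon)$ be the solutions of Theorem 1.1, with $\rho_0$ and $\mathcal P^\perp u_0$ independent of $\varepsilon$. If $\delta_0$ is small enough, (EK) has a global irrotational solution $(\rho^0,u^0)$ with data $(\rho_0,\mathcal P^\perp u_0)$, and*

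$$\lim_{\varepsilon\to0}\ \sup_{t\ge0}\|(\rho^\varepsilon-\rho^0,\ u^\varepsilon-u^0)(t)\|_{L^\infty}=0 .$$

**Remark 1.3.** The condition on $\mathcal Pu_0$ is of the same type as in [15, 19]. It is the scale of the small data theory for the incompressible Navier–Stokes equations with viscosity $\varepsilon$. The viscous term creates a rotational part of this order in general, even when $\mathcal Pu_0=0$.

**Remark 1.4.** Every small multiple of a Schwartz pair $(\rho_0-1,\nabla\phi_0)$ satisfies (1.2). No weight $|x|$ is required: for radial data, (1.2) is a pure Sobolev condition. Thus Theorem 1.2 also gives global solutions of (EK) which are not covered by [2], at the price of angular regularity. We claim no pointwise decay rate and no convergence rate.

Our starting point is the idea of [15, 19]. The curl-free part of the viscous flow disperses uniformly in $\varepsilon$. The rotational part solves a parabolic equation with a source of size $\varepsilon$, so it remains $O(\varepsilon)$ if this source belongs to $L^1_tL^2_x$. Two difficulties arise for (1.1).

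First, the quadratic interactions have time resonances, so the normal form of [15, 19] is not available for the potential part. We estimate products directly, by

$$\|fg\|_{L^1_tL^2_x}\le\|\langle x\rangle^{b}f\|_{L^2_tL^\infty_x}\|\langle x\rangle^{-b}g\|_{L^2_tL^2_x},\qquad b=\tfrac35 .$$

The last factor is a local energy norm, as in Keel–Smith–Sogge [12] and Metcalfe–Sogge [13]. The first is a Strichartz norm improved by angular regularity, in the spirit of Guo–Hani–Nakanishi [8]. At top order we use the gauge of [3] and a Morawetz multiplier.

Second, this gives only square integrability in time. The stretching of the rotational part by the potential part is then out of reach of Gronwall's lemma, and using the viscosity would cost a factor $\varepsilon^{-1/2}$. However, up to a quadratic error, the potential velocity is the time derivative of a bounded displacement field. We can therefore remove the stretching term by a normal form [16], written as a modified energy as in [11].

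**Organization of the paper.** Notations are fixed in Section 2. Section 3 contains the reformulation and the linear and bilinear estimates, and Section 4 the local theory. The a priori estimates occupy Sections 5 to 7. Theorems 1.1 and 1.2 are proved in Sections 8 and 9.

## 2. Notations

• Implicit constants do not depend on $\varepsilon$, $\delta$ or time. We set $N=41$, $n=26$ and $b=3/5$.

• On scalars, $\Omega_j=(x\times\nabla)_j$. On vector fields, $\Omega_jf=(x\times\nabla)_jf-e_j\times f$. These operators commute with $\nabla$, $\operatorname{div}$, $\mathcal P$ and radial Fourier multipliers.

• $\mathcal Z_k$ is the set of operators $Z=\partial^\beta\Omega^\gamma$ with $|\gamma|\le18$ and *weight* $|Z|:=|\beta|+2|\gamma|\le k$. A rotation thus counts as two derivatives, and every $Z$ with $|Z|>N-5$ contains a spatial derivative. We put

$$|f|_k=\sum_{Z\in\mathcal Z_k}|Zf|,\qquad \|f\|_k=\big\||f|_k\big\|_{L^2},$$

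and denote the corresponding space by $X^k$. Reordering the fields increases neither the weight nor the number of rotations.

• Mixed norms such as $L^pL^q$ and $L^pX^k$ are taken over $[0,T]\times\mathbb R^3$, time first.

We use the following inequalities:

$$\|\langle x\rangle|f|_n\|_{L^\infty}\lesssim\|f\|_{n+6},\tag{2.1}$$

$$\big\||f|_n|g|_{N-1}\big\|_{L^2}+\big\||f|_N|g|_n\big\|_{L^2}\lesssim\|\nabla f\|_{N-1}\|g\|_{N-1}.\tag{2.2}$$

The first is the weighted Sobolev inequality $\|\langle x\rangle f\|_{L^\infty}\lesssim\sum_{|\gamma|\le2}\|\Omega^\gamma f\|_{H^2}$. For the second, $|f|_{N-2}$ is bounded because $\dot H^1\cap\dot H^2\subset L^\infty$, and the remaining $Zf$ contain a spatial derivative. We also use that the Riesz transforms are bounded on $L^2(\langle x\rangle^{-2b}dx)$, since this is an $A_2$ weight [18, Ch. V].

## 3. Preliminaries

Set

$$\sigma=\rho-1,\quad y=\mathcal P^\perp u,\quad v=\mathcal Pu,\quad p=\operatorname{div}u,\quad U=(\sigma,\nabla\sigma,y),\quad \Xi=-\nabla\Delta^{-1}\sigma .$$

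As in [3], introduce $\ell=\int_1^\rho\sqrt{K(s)/s}\,ds$. We regard

$$a=\sqrt{\rho K},\qquad \mathfrak h=\int_1^\rho \frac{P'(s)}{s}\,ds,\qquad \nu=\frac{2\mu+\lambda}\rho,\qquad m=\frac\mu\rho$$

as functions of $\ell$. Then $a(0)=\mathfrak h'(0)=\nu(0)=1$ and $m_0:=m(0)>0$. System (1.1) becomes

$$
\left\{\begin{aligned}
&\partial_t\ell+u\cdot\nabla\ell+ap=0,\\
&\partial_tu+u\cdot\nabla u+\nabla\big(\mathfrak h-a\Delta\ell-\tfrac12|\nabla\ell|^2\big)=\varepsilon\big(\nu\nabla p+m\Delta v+B\big).
\end{aligned}\right.\tag{3.1}
$$

Here and below, $B$ denotes an expression bilinear in $(\nabla\sigma,\nabla u)$ with coefficients smooth in $\sigma$. It may change from line to line. The continuity equation gives

$$\partial_t\Xi=y+\mathcal P^\perp(\sigma u).\tag{3.2}$$

The quantity that we propagate is

$$
\begin{aligned}
\mathcal N_T={}&\|U\|_{L^\infty X^N}+\|\langle x\rangle^{-b}|U|_N\|_{L^2L^2}+\|\langle x\rangle^{b}|U|_n\|_{L^2L^\infty}+\big\||(U,\Xi)|_{N-4}\big\|_{L^2L^\infty}\\
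&+\varepsilon^{1/2}\big(\|\nabla U\|_{L^2X^{N-1}}+\|\nabla y\|_{L^2X^N}\big)\\
&+\varepsilon^{-1}\|v\|_{L^\infty X^{N-1}}+\varepsilon^{-1/2}\big(\|\nabla v\|_{L^2X^{N-1}}+\|v\|_{L^\infty X^N}\big)+\|\nabla v\|_{L^2X^N}.
\end{aligned}
$$

In Lemma 3.2 and in Sections 5 to 7 we assume (1.2) and $\mathcal N_T\le\eta$, with $\eta$ below a fixed small constant. By the chain rule, the norms of $\ell$ and $\sigma$ occurring below are then equivalent.

### 3.1. Linear estimates

Let

$$\Lambda(r)=r\sqrt{1+(1-\varepsilon^2/4)r^2},\qquad \Lambda=\Lambda(|D|),\qquad S(t)=e^{-it\Lambda+\varepsilon t\Delta/2}.$$

**Lemma 3.1.** *Uniformly in $\varepsilon\in[0,1]$, with time norms over $\mathbb R_+$,*

$$\|Sf\|_{L^\infty L^2}+\varepsilon^{1/2}\|\nabla Sf\|_{L^2L^2}+\|\langle x\rangle^{-b}Sf\|_{L^2L^2}\lesssim\|f\|_{L^2\cap\dot H^{-1/2}},\tag{3.3}$$

$$\|Sf\|_{L^2L^\infty}\lesssim\|f\|_{H^2},\qquad \||D|^{-1}Sf\|_{L^2L^\infty}\lesssim\|f\|_{H^1\cap\dot H^{-1/2}},\tag{3.4}$$

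$$\|\langle x\rangle^bSf\|_{L^2L^\infty}\lesssim\sum_{|\gamma|\le3}\|\Omega^\gamma f\|_{H^2}.\tag{3.5}$$

*Proof.* The first two terms in (3.3) are bounded by Plancherel's theorem. For the others, let $f_\kappa$ be the dyadic piece of $f$ at frequency $\kappa\in2^{\mathbb Z}$. If $\varepsilon>0$, then

$$e^{\varepsilon t\Delta/2}f_\kappa=\int_t^\infty f_{\kappa,s}\,ds,\qquad f_{\kappa,s}=-\tfrac\varepsilon2\Delta e^{\varepsilon s\Delta/2}f_\kappa,$$

and $\int_0^\infty\|\Omega^\gamma f_{\kappa,s}\|_{L^2}ds\lesssim\|\Omega^\gamma f_\kappa\|_{L^2}$. It therefore suffices to prove summable dyadic bounds for $e^{-it\Lambda}f_\kappa$. We use

$$\Lambda'\ge1,\qquad\Lambda'\approx\langle r\rangle,\qquad\Lambda''\approx r/\langle r\rangle,\qquad|\Lambda^{(j)}|\lesssim r^{1-j}\Lambda'.$$

*Local energy.* We may assume that $\xi_1\ge|\xi|/2$ on the support of $\hat f_\kappa$. Plancherel's theorem and the change of variable $\xi_1\mapsto\Lambda(|\xi|)$ give

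$$\sup_{x_1}\|e^{-it\Lambda}f_\kappa\|_{L^2_{t,x_2,x_3}}\lesssim\langle\kappa\rangle^{-1/2}\|f_\kappa\|_{L^2}.$$

Since $\langle x_1\rangle^{-2b}$ is integrable, (3.3) follows by summation.

*Kernel bounds.* For $\chi\in C_c^\infty(0,\infty)$, let $k(t,s)=\int e^{i(sr-t\Lambda(r))}\chi(r/\kappa)\,dr$. Van der Corput's lemma gives $|k|\lesssim\min\{\kappa,(|t|\kappa/\langle\kappa\rangle)^{-1/2}\}$. Taking the geometric mean, and integrating by parts when $|s|\le|t|/2$, we get

$$|k|\lesssim(\kappa\langle\kappa\rangle)^{1/4}|t|^{-1/4},\qquad\qquad |k|\lesssim\kappa\langle\kappa t\rangle^{-2}\quad\text{if }|s|\le|t|/2.\tag{3.6}$$

Let $\mathcal K(t,x)$ be the kernel of $e^{-it\Lambda}\chi(|D|/\kappa)$ on $\mathbb R^3$. Use polar coordinates, and compute the angular integral explicitly when $|x|\ge|t|/2$. Then (3.6) yields

$$|\mathcal K|\lesssim\kappa^3\langle\kappa t\rangle^{-2}+\min\{\kappa^3,\ \kappa^{5/4}\langle\kappa\rangle^{1/4}|t|^{-5/4}\}.$$

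Hence $\|\mathcal K\|_{L^1L^\infty}\lesssim\kappa^{8/5}+\kappa^2$. By the $TT^*$ argument,

$$\|e^{-it\Lambda}f_\kappa\|_{L^2L^\infty}\lesssim(\kappa^{4/5}+\kappa)\|f_\kappa\|_{L^2},$$

which gives (3.4).

*The weighted estimate.* By (3.4), we only need to consider $R/2\le|x|\le R$ with $R\ge1$ dyadic. From (3.6),

$$I:=\int\sup_{|s|\le2R}|k(t,s)|\,dt\lesssim1+(\kappa\langle\kappa\rangle)^{1/4}R^{3/4}.$$

By $TT^*$, the map $h\mapsto\int e^{i(sr-t\Lambda)}h(r)\,dr$, restricted to $h$ supported in $r\approx\kappa$, has norm $\lesssim I^{1/2}$ from $L^2$ to $L^2_tL^\infty(|s|\le R)$. Now write

$$e^{-it\Lambda}f_\kappa(x)=c\int_{\mathbb S^2}(\partial_sW)(t,x\cdot\omega,\omega)\,d\omega,\qquad W(t,s,\omega)=\int_0^\infty e^{i(sr-t\Lambda)}\hat f_\kappa(r\omega)\,r\,dr .$$

Take spherical coordinates with axis $x$, and integrate by parts in the polar angle. This gives

$$|e^{-it\Lambda}f_\kappa(x)|\lesssim\min\Big\{\sup|\partial_sW|,\ \ |x|^{-1}\sup\big(|W|+|\nabla_\omega W|\big)\Big\},\tag{3.7}$$

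the suprema being over $|s|\le|x|$ and $\omega\in\mathbb S^2$. Apply $H^3(\mathbb S^2)\subset W^{1,\infty}(\mathbb S^2)$, and then the one dimensional bound for each $\omega$. The $L^2L^\infty$ norm on the annulus is at most $\sum_{|\gamma|\le3}\|\Omega^\gamma f_\kappa\|_{L^2}$ times

$$C\min\{\kappa,R^{-1}\}\,I^{1/2}\lesssim R^{-5/8}(\kappa^{1/8}+\kappa^{3/8}).$$

Since $b<5/8$, we can sum over $R$ and $\kappa$. ∎

### 3.2. Bilinear estimates

Most error terms will be bounded pointwise by

$$
\begin{aligned}
\mathcal Q={}&(|U|_n+|\nabla v|_n)(|U|_N+|\nabla v|_N)\\
&+|v|_n\,|\nabla(U,v)|_{N-1}+|v|_N\,|\nabla(U,v)|_n .
\end{aligned}
$$

These pointwise bounds all follow from Leibniz's rule. The total weight of a product never exceeds $N+2<2n$, so at most one factor has weight larger than $n$. Moreover, in our equations a factor $v$ without a spatial derivative always multiplies a factor with one.

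**Lemma 3.2.** $\|\mathcal Q\|_{L^1L^2}\lesssim\eta^2$.

*Proof.* In the first product, put the weight $\langle x\rangle^b$ on the first factor and $\langle x\rangle^{-b}$ on the second, and use (2.1) for $\nabla v$. By (2.2), the other two products contribute at most

$$C\|\nabla v\|_{L^2X^{N-1}}\|\nabla(U,v)\|_{L^2X^{N-1}}\lesssim\varepsilon^{1/2}\eta\cdot\varepsilon^{-1/2}\eta.\qquad∎$$

The next lemma is used for the normal form. For vector fields $h,f,g$, define

$$(f,g)=\sum_{Z\in\mathcal Z_{N-1}}\int Zf\cdot Zg,\qquad\mathcal L_hf=h\cdot\nabla f+f\cdot\nabla h,$$

$$\mathcal T_h(f,g)=(\mathcal L_hf,g)+(f,\mathcal L_hg),$$

and, for $j\in\{N-1,N\}$,

$$[h]_j=\big\||h|_{N-4}\big\|_{L^\infty}+\|\langle x\rangle^{-1}|\nabla h|_j\|_{L^2}.$$

**Lemma 3.3.** *We have $\|f\otimes\nabla h\|_{N-1}\lesssim[h]_{N-1}\|f\|_{N-1}$, and*

$$|\mathcal T_h(f,g)|\lesssim[h]_{N-1}\|f\|_{N-1}\|g\|_{N-1},\tag{3.8}$$

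$$|\mathcal T_h(k\cdot\nabla f,g)+\mathcal T_h(f,k\cdot\nabla g)|\lesssim[h]_N[k]_{N-1}\|f\|_{N-1}\|g\|_{N-1}.\tag{3.9}$$

*Proof.* If $|Z_1|+|Z_2|\le j+1$ and $|Z_2|\le N-1$, then

$$\|Z_1h\,Z_2f\|_{L^2}\lesssim[h]_j\|f\|_{N-1}.\tag{3.10}$$

This is clear when $|Z_1|\le N-4$. Otherwise $Z_1$ contains a spatial derivative and $|Z_2|\le4$, and we apply (2.1) to $Z_2f$. This proves the first assertion. It also shows that

$$\|[Z,h\cdot\nabla]f\|_{L^2}\lesssim[h]_{N-1}\|f\|_{N-1},\qquad Z\in\mathcal Z_{N-1}.\tag{3.11}$$

In $\mathcal T_h(f,g)$, integrate the terms $h\cdot\nabla(Zf\cdot Zg)$ by parts. Then $\mathcal T_h(f,g)$ is a finite sum of terms

$$\int c\,Z_2f\,Z_3g,\qquad c=Z_1h,\quad|Z_1|+|Z_2|\le N,\quad|Z_2|,|Z_3|\le N-1,$$

and of the same terms with $f$ and $g$ exchanged. So (3.10) gives (3.8).

The contribution of such a term to (3.9) is

$$-\int\operatorname{div}(ck)\,Z_2f\,Z_3g+\int c\,Z_2f\,[Z_3,k\cdot\nabla]g+\int c\,[Z_2,k\cdot\nabla]f\,Z_3g .$$

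The first two integrals are bounded by (3.10) and (3.11). For the third, use (3.11) if $|Z_1|\le N-4$. Otherwise $|Z_2|\le3$, and (2.1) gives $\|\langle x\rangle[Z_2,k\cdot\nabla]f\|_{L^\infty}\lesssim[k]_{N-1}\|f\|_{N-1}$. ∎

## 4. Local existence

**Proposition 4.1.** *There is $\eta_0>0$, independent of $\varepsilon$, with the following property. If $\|(\sigma,\nabla\sigma,u)(0)\|_N\le\eta_0$, then (1.1) has a solution with*

$$(\sigma,\nabla\sigma,u)\in C([0,T_\varepsilon];X^N)\cap L^2(0,T_\varepsilon;X^{N+1}),$$

*where $T_\varepsilon>0$ depends only on $\varepsilon$. It is unique in $C([0,T_\varepsilon];H^N)\cap L^2(0,T_\varepsilon;H^{N+1})$.*

*Proof.* This is the usual parabolic construction (compare [7, 10]), and we recall why it applies. With $w=\nabla\ell$, system (3.1) reads

$$
\begin{aligned}
&\partial_tu-\nabla(a\operatorname{div}w)-\varepsilon\operatorname{div}\big(2m\mathbb Du+(\nu-2m)\operatorname{div}u\ \mathrm{Id}\big)=f,\\
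&\partial_tw+\nabla(a\operatorname{div}u)=-\nabla(u\cdot w),
\end{aligned}
$$

where $f$ contains at most first derivatives of $(u,w)$. Freeze the coefficients and the right-hand sides. Test the equations with $u+\theta w$ and $w+\theta u$ respectively, where $\theta$ is a small multiple of $\varepsilon$. Since $\|\nabla w\|_{L^2}=\|\operatorname{div}w\|_{L^2}$, the resulting form is bounded below by $c\varepsilon\|\nabla(u,w)\|_{L^2}^2$.

The linear problem is thus solvable in $C_tL^2\cap L^2_tH^1$ for sources in $L^2_tH^{-1}$. The same estimate applies after commuting with $Z\in\mathcal Z_N$, the rotations being justified by difference quotients. The commutators and the right-hand sides lose at most one derivative, and are absorbed on a short time interval depending on $\varepsilon$. The iteration, with $\ell$ recovered from its equation, is bounded in the stated space and contracts at the $L^2$ level. The $L^2$ estimate also gives uniqueness. ∎

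This regularity justifies the computations below. By (2.1) and Sobolev embedding, $\mathcal N_T$ is finite and continuous in $T$, and $\lim_{T\to0}\mathcal N_T\lesssim\delta$.

## 5. Dispersive estimate of the potential part

**Proposition 5.1.** *We have*

$$
\begin{aligned}
&\|U\|_{L^\infty X^{N-2}}+\varepsilon^{1/2}\|\nabla U\|_{L^2X^{N-2}}+\|\langle x\rangle^{-b}|U|_{N-2}\|_{L^2L^2}\\
&\qquad+\|\langle x\rangle^b|U|_n\|_{L^2L^\infty}+\big\||(U,\Xi)|_{N-4}\big\|_{L^2L^\infty}\lesssim\delta+\eta^2 .
\end{aligned}
$$

*Proof.* The potential part solves

$$\partial_t\sigma+\operatorname{div}y=f_1,\qquad\partial_ty+\nabla(1-\Delta)\sigma-\varepsilon\Delta y=f_2,$$

where $f_1=-\operatorname{div}(\sigma y)-v\cdot\nabla\sigma$ and $f_2=\nabla\Phi+\mathcal P^\perp\mathcal R$, with

$$
\begin{aligned}
\Phi&=\sigma-\mathfrak h+a\Delta\ell-\Delta\sigma+\tfrac12|\nabla\ell|^2-\tfrac12|y|^2+\varepsilon(\nu-1)p,\\
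\mathcal R&=-v\cdot\nabla u-y\cdot\nabla v+\varepsilon\big((m-m_0)\Delta v+B\big).
\end{aligned}
$$

Set $z=|D|^{-1}\big(p+\frac\varepsilon2\Delta\sigma+i\Lambda\sigma\big)$. A direct computation gives

$$\partial_tz+i\Lambda z-\tfrac\varepsilon2\Delta z=F:=|D|^{-1}\big(\operatorname{div}f_2+\tfrac\varepsilon2\Delta f_1+i\Lambda f_1\big).\tag{5.1}$$

Conversely, $\sigma=|D|\Lambda^{-1}\operatorname{Im}z$ and $y=-\nabla|D|^{-1}\operatorname{Re}z-\frac\varepsilon2\nabla\sigma$. So $U$ and $|D|\Xi$ are obtained from $z,\bar z$ by multipliers which are uniformly bounded for the norm

$$\|f\|_Y=\|f\|_{N-2}+\sum_{|\gamma|\le18}\|\Omega^\gamma f\|_{\dot H^{-1/2}} .$$

By (1.2), $\|z(0)\|_Y\lesssim\delta$. We claim that $\|F\|_{L^1Y}\lesssim\eta^2$. Leibniz's rule gives

$$|\Phi|_{N-1}+|\sigma y|_N\lesssim|U|_n|U|_N,\qquad |v\cdot\nabla\sigma|_{N-1}+|\mathcal R|_{N-2}\lesssim\mathcal Q.\tag{5.2}$$

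By Lemma 3.2, this bounds the $X^{N-2}$ part of the norm. It also bounds the $\dot H^{-1/2}$ part for $\Phi$ and $\sigma y$, which appear under a derivative. For the remaining terms we use $L^{3/2}\subset\dot H^{-1/2}$, Hölder's inequality in $L^6\times L^2$, and $\dot H^1\subset L^6$. They contribute at most

$$C\|\nabla v\|_{L^2X^{N-1}}\|\nabla(U,v)\|_{L^2X^{N-1}}+C\varepsilon\|\nabla(U,v)\|^2_{L^2X^{N-1}}\lesssim\eta^2 .$$

This proves the claim.

Now apply Lemma 3.1 in Duhamel's formula, using Minkowski's inequality. We use (3.3) for $Z\in\mathcal Z_{N-2}$, (3.4) for $Z\in\mathcal Z_{N-4}$, and (3.5) for $Z\in\mathcal Z_n$. The last case needs at most $16$ rotations and weight $n+8=34\le N-2$. ∎

## 6. Estimate of the highest Sobolev norms

Let $q=\Delta\ell$. Take the divergence of the second equation in (3.1) and the Laplacian of the first. Since $\Delta u=\nabla p+\Delta v$, we obtain

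$$
\left\{\begin{aligned}
&\partial_tp+u\cdot\nabla p-a\Delta q-(1+2a')\nabla\ell\cdot\nabla q+q=\varepsilon\Delta p+\varepsilon\operatorname{div}G+F_1,\\
&\partial_tq+u\cdot\nabla q+a\Delta p+(1+2a')\nabla\ell\cdot\nabla p=F_2,
\end{aligned}\right.\tag{6.1}
$$

where

$$
\begin{aligned}
G&=(\nu-1)\nabla p+(m-m_0)\Delta v+B,\\
F_1&=(1-\mathfrak h')q-\mathfrak h''|\nabla\ell|^2+q\Delta a+|\nabla^2\ell|^2-\partial_iu_j\partial_ju_i,\\
F_2&=-p\Delta a-2\nabla u:\nabla^2\ell-\nabla\ell\cdot\Delta v .
\end{aligned}
$$

We have $|(F_1,F_2)|_{N-1}\lesssim\mathcal Q$. Also $\|G\|_{N-1}\lesssim\eta\|\nabla u\|_N$, so that

$$\varepsilon^{1/2}\|G\|_{L^2X^{N-1}}\lesssim\eta^2.\tag{6.2}$$

### 6.1. Energy estimate

**Proposition 6.1.** $\|U\|^2_{L^\infty X^N}+\varepsilon\|\nabla y\|^2_{L^2X^N}\lesssim\delta^2+\eta^3$.

*Proof.* Fix $|\gamma|\le18$, and let $\Gamma=\Delta^j\Omega^\gamma$ with $2j+2|\gamma|=N-1$. Put $p_*=\Gamma p$ and $q_*=\Gamma q$. Since a rotation has weight two,

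$$\Gamma(a\Delta q)=a\Delta q_*+2j\nabla a\cdot\nabla q_*+O(\mathcal Q),$$

and the same holds for $p$. With $\alpha=1+(2j+2)a'$, we deduce from (6.1) and (3.1) that

$$
\begin{aligned}
&\partial_tp_*+u\cdot\nabla p_*-(a\Delta+\alpha\nabla\ell\cdot\nabla)q_*+q_*=\varepsilon\Delta p_*+\varepsilon\operatorname{div}\Gamma G+O(\mathcal Q),\\
&\partial_tq_*+u\cdot\nabla q_*+(a\Delta+\alpha\nabla\ell\cdot\nabla)p_*=O(\mathcal Q),\\
&\partial_t\Gamma\ell+p_*=O(\mathcal Q).
\end{aligned}
$$

Define the gauge $\varphi(\ell)$ by $(a\varphi)'=\alpha\varphi$ and $\varphi(0)=1$. Then

$$\varphi\,(a\Delta+\alpha\nabla\ell\cdot\nabla)=\operatorname{div}(a\varphi\nabla\,\cdot\,)$$

is symmetric, and $\partial_t\varphi+\operatorname{div}(\varphi u)=(\varphi-a\varphi')p$.

Test the three equations with $\varphi p_*$, $\varphi q_*$ and $-q_*$. The second order coupling terms cancel. The linear terms leave only $\int(\varphi-1)p_*q_*$, which is cubic. Therefore

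$$
\begin{aligned}
&\frac12\frac d{dt}\int\Big(\varphi(p_*^2+q_*^2)+|\nabla\Gamma\ell|^2\Big)+\varepsilon\int\varphi|\nabla p_*|^2\\
&\qquad\lesssim\eta\|\mathcal Q\|_{L^2}+\varepsilon\big(\eta\|\nabla y\|_N+\|G\|_{N-1}\big)\|\nabla y\|_N .
\end{aligned}
$$

By Lemma 3.2 and (6.2), the right-hand side has time integral $O(\eta^3)$.

This controls $\Omega^\gamma(y,\nabla\ell)$ in $L^\infty\dot H^{N-2|\gamma|}$, and $\varepsilon^{1/2}\Omega^\gamma\nabla y$ in $L^2\dot H^{N-2|\gamma|}$. The lower norms follow from Proposition 5.1 and interpolation. ∎

### 6.2. Dissipation of the density and local energy

**Proposition 6.2.** $\varepsilon\|\nabla U\|^2_{L^2X^{N-1}}+\|\langle x\rangle^{-b}|U|_N\|^2_{L^2L^2}\lesssim\delta^2+\eta^3$.

*Proof.* Let $Z\in\mathcal Z_{N-2}$, and now put $p_*=Zp$, $q_*=Zq$. At this level, the first order terms in (6.1) are $O(\mathcal Q)$. Hence

$$\partial_tp_*=a\Delta q_*-q_*+\varepsilon H+O(\mathcal Q),\qquad\partial_tq_*=-a\Delta p_*+O(\mathcal Q),\tag{6.3}$$

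where $H=Z(\Delta p+\operatorname{div}G)$. By Proposition 6.1 and (6.2), $\varepsilon\|H\|^2_{L^2L^2}\lesssim\delta^2+\eta^3$.

We first use the standard cross term:

$$\frac d{dt}\int p_*q_*+\int\big(a|\nabla q_*|^2+q_*^2\big)=\int a|\nabla p_*|^2+\varepsilon\int Hq_*+O(\eta\|\mathcal Q\|_{L^2}).$$

Multiply by $\varepsilon$ and integrate in time. With Proposition 6.1, this gives $\varepsilon\|q_*\|^2_{L^2H^1}\lesssim\delta^2+\eta^3$. Together with Propositions 5.1 and 6.1, this proves the first bound.

For the second bound, introduce

$$\Theta(x)=\int_1^\infty R^{-2b}\frac{x}{\sqrt{R^2+|x|^2}}\,dR,\qquad A=\Theta\cdot\nabla+\tfrac12\operatorname{div}\Theta .$$

The field $\Theta$ and its derivatives are bounded, and $A$ is skew-symmetric. We have

$$\nabla^2\sqrt{R^2+|x|^2}\ge\frac{R^2\,\mathrm{Id}}{(R^2+|x|^2)^{3/2}},\qquad\Delta^2\sqrt{R^2+|x|^2}=-\frac{15R^4}{(R^2+|x|^2)^{7/2}} .$$

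Thus $\nabla\Theta\gtrsim\langle x\rangle^{-2b}\mathrm{Id}$ and $\Delta\operatorname{div}\Theta\le0$. For real $f$, integration by parts gives

$$
\begin{aligned}
\int a\,\Delta f\,Af={}&-\int a\,\partial_i\Theta_j\,\partial_if\,\partial_jf+\frac14\int a\,(\Delta\operatorname{div}\Theta)f^2\\
&+O\Big(\int|\nabla a|\,(|\nabla f|^2+f^2)\Big).
\end{aligned}
$$

Since $\int q_*Aq_*=0$, it follows from (6.3) that

$$\frac d{dt}\int p_*Aq_*+c\int\langle x\rangle^{-2b}|\nabla(p_*,q_*)|^2\lesssim\varepsilon\|H\|_{L^2}\|q_*\|_{H^1}+\eta\|\mathcal Q\|_{L^2}.$$

Integrate in time and use $|\int p_*Aq_*|\lesssim\|U\|_N^2$. We get

$$\|\langle x\rangle^{-b}\nabla(p_*,q_*)\|^2_{L^2L^2}\lesssim\delta^2+\eta^3 .$$

Finally, $\nabla^2Z(y,\nabla\ell)$ is obtained from $\nabla(p_*,q_*)$ by Riesz transforms, so it obeys the same weighted bound. This covers the weights $N-1$ and $N$. Proposition 5.1 covers the others. ∎

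## 7. Estimate of the rotational part

Applying $\mathcal P$ to (3.1), and using that $y\cdot\nabla y$ is a gradient, we find

$$\partial_tv+\mathcal P\mathcal L_yv=\varepsilon\mathcal P\operatorname{div}(m\nabla v)+J,\qquad J=\mathcal P(\varepsilon B-v\cdot\nabla v).\tag{7.1}$$

Since $|B|_{N-1}\lesssim\mathcal Q$, Lemma 3.2 and (2.2) give

$$\|J\|_{L^1X^{N-1}}\lesssim\varepsilon\eta^2.\tag{7.2}$$

This is the integrability of the source required by the strategy of [15, 19].

### 7.1. The normal form

**Proposition 7.1.** $\|v\|^2_{L^\infty X^{N-1}}+\varepsilon\|\nabla v\|^2_{L^2X^{N-1}}\lesssim\varepsilon^2(\delta^2+\eta^3)$.

*Proof.* The definition of $\mathcal N_T$, Sobolev embedding and the weighted bound for Riesz transforms give

$$\big\|[\Xi]_N\big\|_{L^2_t\cap L^\infty_t}+\big\|[y]_{N-1}\big\|_{L^2_t}\lesssim\eta .\tag{7.3}$$

Define the modified energy

$$E=(v,v)+\mathcal T_\Xi(v,v).$$

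By (3.8) and (7.3), $E\approx\|v\|_{N-1}^2$.

The fields $Zv$ are divergence free. So the stretching term in (7.1) contributes $-\mathcal T_y(v,v)$ to $\frac d{dt}(v,v)$. By (3.2), this is cancelled by the term in which $\partial_t$ falls on $\Xi$. We obtain

$$
\begin{aligned}
\frac{dE}{dt}+2\varepsilon m_0\sum_{Z\in\mathcal Z_{N-1}}\|\nabla Zv\|_{L^2}^2={}&2\varepsilon\big(\operatorname{div}((m-m_0)\nabla v),v\big)+2(J,v)\\
&+\mathcal T_{\mathcal P^\perp(\sigma u)}(v,v)+2\mathcal T_\Xi(\partial_tv,v).
\end{aligned}
$$

We show that each term on the right has time integral $O(\varepsilon^2\eta^3)$.

The first is $O(\varepsilon\eta\|\nabla v\|^2_{N-1})$ after an integration by parts. The second is bounded by (7.2). For the third, use (3.8) and

$$[\mathcal P^\perp(\sigma u)]_{N-1}\lesssim\|\nabla(\sigma u)\|_{N-1}\lesssim\|\mathcal Q\|_{L^2}.$$

In the last term we substitute (7.1), which gives three contributions.

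*The source.* By (3.8), (7.2) and (7.3), the integral of $\mathcal T_\Xi(J,v)$ is $O(\varepsilon^2\eta^4)$.

*The transport and stretching terms.* Since $\operatorname{div}v=0$, we have $\operatorname{div}(y\cdot\nabla v)=\operatorname{div}(v\cdot\nabla y-pv)$. Hence

$$\mathcal P\mathcal L_yv=y\cdot\nabla v+\mathcal P(v\cdot\nabla y)-\mathcal P^\perp(v\cdot\nabla y-pv).$$

Apply (3.9) with $k=y$ to the first term, using that $\mathcal T_\Xi$ is symmetric. Apply the other two bounds of Lemma 3.3 to the rest. This gives

$$|\mathcal T_\Xi(\mathcal P\mathcal L_yv,v)|\lesssim[\Xi]_N\,[y]_{N-1}\,\|v\|^2_{N-1}.$$

Both coefficients are square integrable in time by (7.3), so the integral is $O(\varepsilon^2\eta^4)$.

*The diffusion.* Write $\mathcal P\operatorname{div}(m\nabla v)=\sum_j\partial_j\mathcal P(m\partial_jv)$. By (3.9) with $k=e_j$, and then (3.8),

$$\varepsilon|\mathcal T_\Xi(\mathcal P\operatorname{div}(m\nabla v),v)|\lesssim\varepsilon[\Xi]_N\|\nabla v\|_{N-1}\big(\|v\|_{N-1}+\|\nabla v\|_{N-1}\big).$$

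Use the $L^2_t$ bound in (7.3) for the first product and the $L^\infty_t$ bound for the second. The integral is $O(\varepsilon^2\eta^3)$.

Since $E(0)\lesssim\varepsilon^2\delta^2$, the proposition follows. ∎

### 7.2. The highest order

**Proposition 7.2.** $\|v\|^2_{L^\infty X^N}+\varepsilon\|\nabla v\|^2_{L^2X^N}\lesssim\varepsilon(\delta^2+\eta^3)$.

*Proof.* By Proposition 7.1, it suffices to consider $|Z|=N$. Then $Z$ contains a spatial derivative, and $\|Zv\|_{L^2}\lesssim\|\nabla v\|_{N-1}$.

Apply $Z$ to (7.1) and test with $Zv$. Integrate by parts in $u\cdot\nabla Zv\cdot Zv$, and once in each viscous term. We get

$$
\begin{aligned}
\frac12\frac d{dt}\|Zv\|_{L^2}^2+\varepsilon m_0\|\nabla Zv\|_{L^2}^2\lesssim{}&\eta\|\nabla v\|_{N-1}^2+\|v\cdot\nabla y\|_N\|\nabla v\|_{N-1}\\
&+\varepsilon\big(\eta\|\nabla v\|_N+\|B\|_{N-1}\big)\|\nabla v\|_N .
\end{aligned}
$$

By Leibniz's rule and (2.2),

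$$\|v\cdot\nabla y\|_N\lesssim\varepsilon\eta\|\nabla y\|_N+\eta\|\nabla v\|_{N-1},$$

whose $L^2_t$ norm is $O(\varepsilon^{1/2}\eta^2)$. Also

$$\|B\|_{L^2X^{N-1}}\lesssim\big\||U|_n+|\nabla v|_n\big\|_{L^2L^\infty}\|(U,v)\|_{L^\infty X^N}\lesssim\eta^2 .$$

The right-hand side of the energy inequality therefore has time integral $O(\varepsilon\eta^3)$. ∎

## 8. Conclusion of Theorem 1.1

Propositions 5.1, 6.1, 6.2, 7.1 and 7.2 bound every term of $\mathcal N_T$. So there are $C_1,\eta_1>0$, independent of $\varepsilon$ and $T$, such that

$$\mathcal N_T\le\eta_1\quad\Longrightarrow\quad\mathcal N_T\le C_1\big(\delta+\mathcal N_T^{3/2}\big).$$

Enlarge $C_1$ so that $\lim_{T\to0}\mathcal N_T\le C_1\delta$. For $\delta_0$ small, continuity in $T$ gives $\mathcal N_T\le2C_1\delta$ on the whole interval of existence.

In particular, $\|(\sigma,\nabla\sigma,u)\|_N$ stays below $\eta_0$. Proposition 4.1 can then be applied repeatedly with the same time step, so the solution is global. The bounds of Theorem 1.1 are contained in $\mathcal N_\infty\le2C_1\delta$. ∎

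## 9. Proof of Theorem 1.2

**Step 1: bounded time intervals.** The family $(\sigma^\varepsilon,\nabla\sigma^\varepsilon,u^\varepsilon)$ is bounded in $H^N$ and Lipschitz in time with values in $H^{N-2}$. By (2.1), it is $O(\langle x\rangle^{-1})$. All these bounds are uniform in $\varepsilon$ and $t$.

By the Arzelà–Ascoli theorem, any sequence $\varepsilon\to0$ has a subsequence which converges uniformly on $[0,T]\times\mathbb R^3$ for every $T$. The limit $(\rho^0,u^0)$ solves (EK), and it is irrotational because $v^\varepsilon=O(\varepsilon)$.

By [3], solutions of (EK) with $(\rho-1,u)\in C([0,T];H^{s+1}\times H^s)$, $s>5/2$, and density in a compact subset of the interval where $K>0$, are unique. Hence the whole family converges.

**Step 2: uniform decay.** Set

$$\tau_\varepsilon(T)=\|\langle x\rangle^b|U^\varepsilon|_n\|_{L^2([T,\infty);L^\infty)},\qquad\tau_*=\lim_{T\to\infty}\limsup_{\varepsilon\to0}\tau_\varepsilon(T).$$

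We prove that $\tau_*=0$. In (5.1), write $F=F'+F''$, where $F'$ is the contribution of $\Phi$ and $\sigma y$. We have

$$\|F'\|_{L^1([T,\infty);X^{34})}\lesssim\delta\,\tau_\varepsilon(T),\qquad\|F''\|_{L^1(\mathbb R_+;X^{34})}\lesssim\varepsilon^{1/6}.\tag{9.1}$$

The first bound follows from (5.2). For the second, interpolation between $L^2L^2$ and $L^2L^\infty$ gives $\||\nabla U|_{35}\|_{L^2L^3}\lesssim\varepsilon^{-1/3}$, while $\||v|_{35}\|_{L^2L^6}\lesssim\varepsilon^{1/2}$. This handles the products $v\nabla U$. The other terms are $O(\varepsilon^{1/2})$.

By (5.2) and (2.1), $\langle x\rangle(|\Phi|_{N-1}+|\sigma y|_N)$ is bounded in $L^2$. By Rellich's theorem, all the functions $F'(t)$ and $z(0)$, for all $t$ and $\varepsilon$, lie in one compact subset of $X^{34}$.

For $f$ in any compact subset of $X^{34}$,

$$\sup_\varepsilon\|\langle x\rangle^b|S(t)f|_n\|_{L^2([T,\infty);L^\infty)}\longrightarrow0\quad\text{as }T\to\infty .\tag{9.2}$$

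Indeed, by (3.5) and density we may assume $\hat f\in C_c^\infty(\mathbb R^3\setminus\{0\})$. The amplitudes $e^{-\varepsilon t|\xi|^2/2}\hat f$ are then bounded in $C_c^\infty$. So (3.6) and (3.7) give $|S(t)f|_n\lesssim t^{-2}$ for $|x|\le t/2$, and $|S(t)f|_n\lesssim|x|^{-1}t^{-1/4}$ otherwise. Thus $\langle x\rangle^b|S(t)f|_n\lesssim t^{-13/20}$ for $t\geq1$, which is square integrable.

Now let $T'>T$, and split Duhamel's integral at time $T$. Apply (9.2) to the initial data and to $F'$ on $[0,T]$. Apply (3.5) and (9.1) to the rest. This gives

$$\tau_\varepsilon(T')\le\omega_T(T')+C\delta\,\tau_\varepsilon(T)+C\varepsilon^{1/6},$$

where $\omega_T$ is independent of $\varepsilon$ and $\omega_T(T')\to0$ as $T'\to\infty$. Let $\varepsilon\to0$, then $T'\to\infty$, then $T\to\infty$. We obtain $\tau_*\le C\delta\tau_*$, so $\tau_*=0$ if $\delta_0$ is small.

**Step 3: conclusion.** The function $t\mapsto\|U^\varepsilon(t)\|_{L^\infty}$ is uniformly Lipschitz. Hence

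$$\sup_{t\ge T}\|U^\varepsilon(t)\|_{L^\infty}\lesssim\tau_\varepsilon(T)^{2/3}.$$

By Step 2, the upper limit of the right-hand side as $\varepsilon\to0$ tends to $0$ as $T\to\infty$. By Step 1, the same bound holds for $(\rho^0-1,u^0)$. Since $v^\varepsilon=O(\varepsilon)$, combining this with the uniform convergence on $[0,T]\times\mathbb R^3$ proves the theorem. ∎
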